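\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}

\newcommand{\imp}{\supset}
\newcommand{\IPL}{\mathrm{IPL}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\FRK}{\mathbf{FRK}(G)}
\newcommand{\FRJ}{\mathbf{FRJ}(G)}
\newcommand{\Sf}{\mathrm{Sf}}
\newcommand{\Lhs}{\mathrm{Lhs}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\tm}{\mathrm{tm}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fun}{\mathit{Fun}}
\newcommand{\Prt}{\mathit{Part}}
\newcommand{\Gap}{\mathit{Gap}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\NE}{\textsc{N2ExpTime}}
\newcommand{\coNE}{\textsc{co-N2ExpTime}}

\title{Provability and unprovability in Kreisel--Putnam Logic:
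co-N2ExpTime-completeness and triply exponential proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kreisel--Putnam Logic $\KP$ was the first proper extension of
Intuitionistic Propositional Logic found to have the disjunction
property, and it has been known to be decidable since 1970. We
determine its complexity: $\KP$ is \coNE-complete, and every
intermediate logic that extends $\KP$ and has the disjunction property
is \coNE-hard. The upper bound comes from a forward refutation calculus
whose derivations have doubly exponential size and yield countermodels.
Proofs are exponentially more expensive than refutations. Every theorem
of $\KP$ has a Hilbert-style proof of triply exponential size, and we
exhibit theorems all of whose proofs have triply exponentially many
lines. No complexity-theoretic assumption is needed.
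\end{abstract}

\section{Introduction}

A refutation calculus derives the formulas that a logic does not prove.
In 1952 \L ukasiewicz~\cite{Luk} proposed such a calculus for
Intuitionistic Propositional Logic ($\IPL$), based on the rule that
rejects $A\lor B$ once $A$ and $B$ have been rejected. Its completeness
would have meant that no stronger intermediate logic has the disjunction
property. Kreisel and Putnam~\cite{KrePut} disproved this by means of
the logic $\KP$, obtained by adding to $\IPL$ the scheme
\begin{equation}\tag{kp}\label{kp}
(\neg A\imp B\lor C)\;\imp\;(\neg A\imp B)\lor(\neg A\imp C).
\end{equation}
Since then $\KP$ has been a standard example of a constructive
intermediate logic. Gabbay~\cite{Gab} proved that it is decidable. As
far as we know, its complexity has remained undetermined, the best lower
bound being the \textsc{PSpace}-hardness common to all intermediate
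logics with the disjunction property~\cite[Ch.~18]{ChaZak}.

For $\IPL$, which is \textsc{PSpace}-complete~\cite{Sta}, proofs and
refutations are well balanced. Fiorentini and Ferrari~\cite{FioFer18}
give a forward calculus $\FRJ$ whose sequents consist of subformulas of
the goal $G$. Saturation either derives $G$, and then yields a
countermodel, or ends with a database from which a proof of $G$ can be
built. In both cases exponentially many sequents suffice. They suggest
carrying the method over to intermediate logics. Here we ask what
proofs, refutations and decision procedures cost in $\KP$, and we give
matching upper and lower bounds.

\begin{itemize}
\item $\KP$ is \coNE-complete. Hardness holds for every logic between
$\KP$ and Medvedev's logic, hence for every intermediate extension of
$\KP$ with the disjunction property (Theorem~\ref{th:complete}). In
particular, $\KP$ cannot be decided in polynomial space or in
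exponential time, and it has no polynomial-time reduction to $\IPL$.
\item Every formula outside $\KP$ has a forward refutation of doubly
exponential size, and every formula in $\KP$ has a Hilbert-style proof
of triply exponential size (Theorem~\ref{th:upper}).
\item There are theorems of $\KP$ of size $O(n)$ whose Hilbert-style
proofs have at least $2^{2^{2^{n}}}$ lines (Theorem~\ref{th:length}).
The best previous bound we know of is singly exponential~\cite{Jer09}.
\end{itemize}

All these results stem from one feature of the models of $\KP$. For every
world $\alpha$ and every nonempty set $X$ of final worlds above it, there is a
\emph{least} world $\alpha[X]\geq\alpha$ whose final worlds lie in $X$.
The join rules of $\FRJ$ extend a countermodel downwards by one world.
In $\KP$ a new world $\alpha$ must come together with the whole family
of the worlds $\alpha[X]$. The calculus $\FRK$ of Sec.~\ref{sec:frk}
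takes such families as its sequents. In Sec.~\ref{sec:dual} we show that
$G$ is underivable in $\FRK$ exactly when it follows in $\IPL$ from an
explicit set of instances of~\eqref{kp}; this gives the upper bounds.

The same family can serve as a very large memory. A short formula forces
exponentially many final worlds, so that a set $X$ can spell out numbers
with $2^n$ binary digits. The value of a variable at $\alpha[X]$ is then
one bit stored at the address $X$. Since $\alpha[X]$ is least, all the
constraints that mention this address read the same bit. In
Sec.~\ref{sec:enc} we use this to describe relations on $2^{2^n}$
elements, and in Sec.~\ref{sec:hard} we encode a tiling problem. In
Sec.~\ref{sec:length} we encode a colouring principle for graphs on
$2^{2^n}$ vertices and turn any of its proofs into a monotone circuit. A
known exponential lower bound on monotone circuits then supplies the
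third exponential.

\section{Preliminaries}\label{sec:prel}

Formulas are built from variables and $\bot$ by $\land$, $\lor$, $\imp$,
where $\imp$ binds weakest. We abbreviate $A\imp\bot$ by $\neg A$ and
$\neg\bot$ by $\top$. The size $|A|$ counts the occurrences of variables,
constants and connectives in $A$; $\Sf(A)$ is the set of its
subformulas, and $\#S$ is the cardinality of $S$. We put
$\exp_1(x)=2^x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The class \NE\ consists
of the problems solvable in nondeterministic time $\exp_2(n^{O(1)})$.
Hardness refers to polynomial-time many-one reductions.

A \emph{proof} is a sequence of formulas, its \emph{lines}, each of which
follows from two earlier ones by modus ponens or is an instance
of~\eqref{kp} or of one of the schemes
\[
\begin{array}{c}
A\imp(B\imp A)\qquad
(A\imp(B\imp C))\imp((A\imp B)\imp(A\imp C))\\[.5ex]
A_1\land A_2\imp A_i\qquad A\imp(B\imp A\land B)\qquad
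A_i\imp A_1\lor A_2\\[.5ex]
(A\imp C)\imp((B\imp C)\imp(A\lor B\imp C))\qquad\bot\imp A .
\end{array}
\]
Its size is the sum of the sizes of its lines. $\KP$ is the set of
provable formulas, and $\IPL$ is the set of those provable
without~\eqref{kp}. An \emph{intermediate logic} is a consistent
extension $L$ of $\IPL$ closed under modus ponens and substitution. It
has the \emph{disjunction property} if $A\lor B\in L$ implies $A\in L$ or
$B\in L$.

A \emph{model} is a finite rooted Kripke model
$\langle P,\leq,\rho,V\rangle$ with the usual forcing relation $\Vdash$.
It is a \emph{countermodel} for $A$ if $\rho\nVdash A$, and every formula
outside $\IPL$ has a countermodel~\cite{ChaZak}. By $\Fin(\alpha)$ we
denote the set of final (that is, maximal) worlds $\geq\alpha$. Forcing at
final worlds is classical, and $\alpha\Vdash\neg A$ iff $A$ is false
throughout $\Fin(\alpha)$.

A model is a \emph{$\KP$-model} if, for every $\alpha$ and every nonempty
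$Z\subseteq\Fin(\alpha)$, the set
$\{\beta\geq\alpha\mid\Fin(\beta)\subseteq Z\}$ has a least element. Such
a model validates~\eqref{kp}: if some world above $\alpha$ forces
$\neg A$, then there is a least one, and it suffices to see which of $B$
and $C$ it forces. So $\KP$-models validate $\KP$.

A \emph{Medvedev model} on a finite nonempty set $U$ has as worlds the nonempty
subsets of $U$, ordered by $\supseteq$. \emph{Medvedev's logic} $\ML$
consists of the formulas valid in all Medvedev models. These are
$\KP$-models, so $\KP\subseteq\ML$. Every intermediate logic that contains
$\KP$ and has the disjunction property is contained in
$\ML$~\cite{Mak}.

Fix a finite set of variables. A \emph{team} is a nonempty set of
classical valuations of these variables. The team $\tm(\alpha)$ of a
world $\alpha$ consists of the valuations that occur in $\Fin(\alpha)$.
In a $\KP$-model, for a team $X\subseteq\tm(\alpha)$, we write
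$\alpha[X]$ for the least $\beta\geq\alpha$ with $\tm(\beta)\subseteq X$.
The definition gives at once:
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item\label{K1} $\tm(\alpha[X])=X$.
\item\label{K2} If $\alpha\leq\beta$ and $\tm(\beta)\subseteq X$, then
$\alpha[X]\leq\beta$.
\item\label{K3} $\alpha[X][Y]=\alpha[Y]$ for every team $Y\subseteq X$.
\item\label{K4} Let $A$ contain only the fixed variables, and let $Z$ be
the set of valuations in $\tm(\alpha)$ that falsify $A$. Then
$\alpha\Vdash\neg A\imp B$ iff $Z=\emptyset$ or $\alpha[Z]\Vdash B$.
\end{enumerate}

We need two standard facts. The first allows us to count distinct
subformulas instead of symbols.

\begin{lemma}\label{lem:share}
Let $s=\#\Sf(G)$. From $G$, represented with shared subformulas, one can
compute in polynomial time a formula $G^\circ$ of size $O(s)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $G\imp G^\circ\in\IPL$;
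\item $G\in L$ iff $G^\circ\in L$, for every intermediate logic $L$;
\item if $G^\circ$ has a proof with $\ell$ lines, then $G$ has one with
$\ell+O(s)$ lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a fresh variable $p_A$ for each compound $A\in\Sf(G)$, and put
$p_A=A$ for the other subformulas. Let $\Delta$ be the conjunction of the
equivalences $p_{A\odot B}\leftrightarrow (p_A\odot p_B)$, for
$A\odot B\in\Sf(G)$, and let $G^\circ=\Delta\imp p_G$. Since $\Delta$
implies $p_G\leftrightarrow G$, we get~(i). Substituting $A$ for $p_A$
turns $\Delta$ into a conjunction of formulas $D\leftrightarrow D$, which
has an intuitionistic proof with $O(s)$ lines. This gives~(iii) and, together
with~(i), also~(ii).\qed
\end{proof}

\begin{lemma}\label{lem:ipl}
If $A\in\IPL$ and $s=\#\Sf(A)$, then $A$ has a proof with $2^{O(s)}$
lines and size $2^{O(s)}|A|$.
\end{lemma}

\begin{proof}
Take a cut-free sequent derivation of $A$ with sets as
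antecedents~\cite{TroSch}. By the subformula property it contains
$2^{O(s)}$ distinct sequents. Derive each of them only once, and simulate
each inference by $s^{O(1)}$ lines of size $s^{O(1)}|A|$.\qed
\end{proof}

\section{The calculus $\FRK$}\label{sec:frk}

In this section and in the next, teams are sets of valuations of the
variables of the goal formula $G$. A \emph{sequent} $\sigma$ consists of a
team $T(\sigma)$ and, for each team $X\subseteq T(\sigma)$, a set
$\sigma(X)\subseteq\Sf(G)$, subject to the following conditions:
\begin{enumerate}[label=(Q\arabic*),leftmargin=*]
\item\label{Q1} Every formula in $\sigma(X)$ is classically true under
every $v\in X$.
\item\label{Q2} For compound formulas in $\Sf(G)$: $A\land B\in\sigma(X)$
iff both $A$ and $B$ are in $\sigma(X)$; $A\lor B\in\sigma(X)$ iff $A$ or
$B$ is in $\sigma(X)$; if $A\imp B$ and $A$ are in $\sigma(X)$, so is $B$.
\item\label{Q3} $Y\subseteq X$ implies $\sigma(X)\subseteq\sigma(Y)$.
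\end{enumerate}
We put $\Lhs(\sigma)=\sigma(T(\sigma))$. A sequent is meant to describe a
world $\alpha$ with team $T(\sigma)$: the set $\sigma(X)$ lists the
subformulas forced at $\alpha[X]$.

The Forward Refutation calculus $\FRK$ has a single rule, the
\emph{join} rule
\[
\frac{\sigma_1\qquad\cdots\qquad\sigma_k}{\sigma}\ \bowtie
\qquad\qquad 0\leq k\leq|G|\cdot\exp_2(|G|),
\]
whose instances with $k=0$ are the axioms. Its side conditions are:
\begin{enumerate}[label=(J\arabic*),leftmargin=*]
\item\label{J1} For every $j$, $T(\sigma_j)\subseteq T(\sigma)$, and
$\sigma(X)\subseteq\sigma_j(X)$ for all teams $X\subseteq T(\sigma_j)$.
\item\label{J2} For every $j$, $\Lhs(\sigma)\neq\Lhs(\sigma_j)$.
\item\label{J3} For every team $X\subseteq T(\sigma)$ and every
$A\imp B\in\Sf(G)\setminus\sigma(X)$, either $A\in\sigma(X)$ and
$B\notin\sigma(X)$, or there is $j$ such that $T(\sigma_j)\subseteq X$,
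$A\in\Lhs(\sigma_j)$ and $B\notin\Lhs(\sigma_j)$.
\end{enumerate}
Derivations are finite trees. A \emph{derivation of $G$} is a derivation
of a sequent $\sigma$ with $G\notin\Lhs(\sigma)$; if there is one, we
write $\vdash_{\FRK}G$.

\begin{example}
Let $G=\neg p\lor\neg\neg p$, and let $0$ and $1$ be the two valuations
of $p$. The sequents $\sigma_i$ with $T(\sigma_i)=\{i\}$ and
\[
\sigma_0(\{0\})=\{\neg p,G\},\qquad\sigma_1(\{1\})=\{p,\neg\neg p,G\}
\]
are axioms. By joining them we obtain the sequent $\sigma$ with
$\sigma(\{i\})=\sigma_i(\{i\})$ and $\sigma(\{0,1\})=\emptyset$. At
$X=\{0,1\}$, condition~\ref{J3} is met by $\sigma_1$ for $\neg p$ and by
$\sigma_0$ for $\neg\neg p$. Thus $\vdash_{\FRK}G$.\hfill$\Diamond$
\end{example}

\begin{theorem}[Soundness of $\FRK$]\label{th:sound}
If $\vdash_{\FRK}G$, then $G\notin\KP$.
\end{theorem}

\subsection{Countermodels and soundness of $\FRK$}

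Let $\Dcal$ be a derivation of $G$ with root $r$, and let $\sigma_s$ be
the sequent at the node $s$. The model $\Mod(\Dcal)$ is defined as
follows.
\begin{itemize}
\item Its worlds are the pairs $(s,X)$, where $X\subseteq T(\sigma_s)$ is a
team, and the valuations $v\in T(\sigma_r)$.
\item $(s,X)\leq(s',X')$ iff $s'$ belongs to the subtree with root $s$ and
$X'\subseteq X$. Moreover, $(s,X)\leq v$ iff $v\in X$. The worlds $v$ are
final.
\item The variables true at $(s,X)$ are those in $\sigma_s(X)$. The
variables true at $v$ are those made true by $v$.
\end{itemize}
This is a poset with root $(r,T(\sigma_r))$. By \ref{Q3} and~\ref{J1},
\begin{equation}\label{eq:mon}
(s,X)\leq(s',X')\quad\text{implies}\quad
\sigma_s(X)\subseteq\sigma_s(X')\subseteq\sigma_{s'}(X').
\end{equation}
Together with~\ref{Q1}, this shows that the valuation is monotone. We
have $\Fin(s,X)=X$ and, for nonempty $Z\subseteq X$, the least world above
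$(s,X)$ with final worlds in $Z$ is $(s,Z)$. Hence $\Mod(\Dcal)$ is a
$\KP$-model.

\begin{lemma}\label{lem:truth}
For every $D\in\Sf(G)$, $(s,X)\Vdash D$ iff $D\in\sigma_s(X)$.
\end{lemma}

\begin{proof}
By induction on $D$. Variables are immediate, $\bot$ is handled
by~\ref{Q1}, and $\land$, $\lor$ by~\ref{Q2}. Let $D=A\imp B$. If
$D\in\sigma_s(X)$, then by~\eqref{eq:mon}, \ref{Q2} and the induction
hypothesis, each pair above $(s,X)$ that forces $A$ also forces $B$. The
same holds for the worlds $v\in X$ by~\ref{Q1}. If $D\notin\sigma_s(X)$,
then by~\ref{J3} some world forces $A$ and not $B$: either $(s,X)$ itself,
or $(s',T(\sigma_{s'}))\geq(s,X)$ for a premise $s'$ of $s$.\qed
\end{proof}

So $\Mod(\Dcal)$ is a $\KP$-countermodel for $G$, which proves
Theorem~\ref{th:sound}.

\subsection{Termination}

\begin{lemma}\label{lem:size}
Every derivation $\Dcal$ of $G$ has height at most $|G|$, and both
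$\Dcal$ and $\Mod(\Dcal)$ have size $\exp_2(O(|G|))$.
\end{lemma}

\begin{proof}
In an application of the join rule we have
$\Lhs(\sigma)\subseteq\sigma(T(\sigma_j))\subseteq\Lhs(\sigma_j)$, and the
two ends differ by~\ref{J2}. This bounds the height. Hence $\Dcal$ has at
most $(|G|+1)(|G|\cdot\exp_2(|G|))^{|G|}$ nodes. Each of them carries fewer than
$\exp_2(|G|)$ sets of subformulas.\qed
\end{proof}

\section{Duality and completeness of $\FRK$}\label{sec:dual}

For a valuation $v$, let $\chi_v$ be the conjunction of the literals that
it makes true. For a team $X$ put $\nu_X=\neg\bigvee_{v\notin X}\chi_v$.
In any model, $\alpha\Vdash\nu_X$ iff $\tm(\alpha)\subseteq X$. Let
$\Ax(G)$ be the conjunction of the following instances of~\eqref{kp}:
\[
(\nu_X\imp B\lor C)\imp(\nu_X\imp B)\lor(\nu_X\imp C),
\qquad X\text{ a team},\quad B\lor C\in\Sf(G).
\]
A model of $\Ax(G)$ need not be a $\KP$-model, so the worlds $\alpha[X]$
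may be missing. Still, it determines what they ought to force. We define
$\sigma_\alpha$ by
\[
T(\sigma_\alpha)=\tm(\alpha),\qquad
\sigma_\alpha(X)=\{A\in\Sf(G)\mid\alpha\Vdash\nu_X\imp A\}.
\]
Note that $\Lhs(\sigma_\alpha)$ is the set of subformulas of $G$ forced at
$\alpha$.

\begin{lemma}\label{lem:compl}
If the root of a model forces $\Ax(G)$, then $\sigma_\alpha$ is a
derivable sequent for every world $\alpha$.
\end{lemma}

\begin{proof}
Each $v\in X\subseteq\tm(\alpha)$ is the valuation of a final world above
$\alpha$, and this world forces $\nu_X$. This gives~\ref{Q1}. The clauses
of~\ref{Q2} hold intuitionistically, except for the left-to-right
direction for $\lor$, which is supplied by $\Ax(G)$. Condition~\ref{Q3}
holds because $\nu_Y$ implies $\nu_X$ when $Y\subseteq X$.

We prove derivability by induction on
$\#(\Sf(G)\setminus\Lhs(\sigma_\alpha))$. Consider a team
$X\subseteq\tm(\alpha)$ and a formula
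$A\imp B\in\Sf(G)\setminus\sigma_\alpha(X)$. Some $\beta\geq\alpha$ forces
$\nu_X$ and $A$, but not $B$. In particular $B\notin\sigma_\alpha(X)$. If
$A\in\sigma_\alpha(X)$, the first alternative of~\ref{J3} holds. Otherwise
$A\in\Lhs(\sigma_\beta)\setminus\Lhs(\sigma_\alpha)$, so $\sigma_\beta$ is
derivable by the induction hypothesis, and we take it as a premise. It
satisfies~\ref{J1} by monotonicity of forcing, it satisfies~\ref{J2}
because of $A$, and it provides the second alternative of~\ref{J3} since
$\tm(\beta)\subseteq X$. We have chosen at most one premise for each pair
$(X,A\imp B)$, so the join rule applies.\qed
\end{proof}

\begin{theorem}[Duality]\label{th:dual}
The following are equivalent:
\[
\text{(i) } G\in\KP;\qquad\text{(ii) }\nvdash_{\FRK}G;\qquad
\text{(iii) }\Ax(G)\imp G\in\IPL.
\]
\end{theorem}

\begin{proof}
Theorem~\ref{th:sound} shows that (i) implies~(ii), and clearly (iii)
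implies~(i). If (iii) fails, some model has a root $\rho$ that forces
$\Ax(G)$ and not $G$. By Lemma~\ref{lem:compl} the sequent $\sigma_\rho$ is
derivable, so (ii) fails.\qed
\end{proof}

\begin{theorem}\label{th:upper}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item Every $G\notin\KP$ has an $\FRK$-derivation and a $\KP$-countermodel
of size $\exp_2(O(|G|))$.
\item $\KP$ belongs to \coNE.
\item Every $G\in\KP$ has a proof of size $\exp_3(O(|G|))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Point~(i) follows from Theorem~\ref{th:dual} and Lemmas~\ref{lem:truth}
and~\ref{lem:size}. For~(ii), guess a derivation of $G$ and check it in
time polynomial in its size. For~(iii), apply Lemma~\ref{lem:ipl} to
$\Ax(G)\imp G$, which has size $\exp_2(O(|G|))$, and detach $\Ax(G)$.\qed
\end{proof}

\section{Encoding large relations}\label{sec:enc}

Fix $n\geq2$ and put $N=\exp_2(n)$ and $[N]=\{0,\dots,N-1\}$. For
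$w\in[N]$ and $0\leq a<2^n$, let $w(a)$ be the binary digit of weight
$2^a$ in $w$.

We use $n+3$ \emph{code variables}. A valuation of them is called a
\emph{code} and is read as a triple $(t,a,b)$: two variables give the
\emph{track} $t\in\{0,1,2,3\}$, $n$ variables give the \emph{position}
$a<2^n$, and the last one gives the \emph{bit} $b$. Let $U$ be the set of
all codes. From now on, teams are nonempty subsets of $U$; there are
$N^8-1$ of them. A world $\alpha$ is \emph{full} if $\tm(\alpha)=U$. For
$\bar w=(w_0,\dots,w_3)\in[N]^4$ and a nonempty set $I$ of tracks, let
\[
X_I(\bar w)=\{(t,a,w_t(a))\mid t\in I,\ a<2^n\}.
\]
This team depends only on $\bar w_I=(w_t)_{t\in I}$. We omit $I$ when it
contains all four tracks.

A \emph{standard model} is a Medvedev model on $U$ in which a code
variable is forced at $X$ iff all codes in $X$ make it true, and every
other variable is forced at all singletons. In a standard model
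$\tm(X)=X$ and $X[Y]=Y$.

\subsection{Team formulas}

A \emph{team formula} is built by $\land$, $\lor$, $\imp$ from formulas
$\neg A$, where $A$ contains only code variables. We write $X\models D$ if
the team formula $D$ is forced at $X$ in some, equivalently in every,
standard model.

\begin{lemma}\label{lem:team}
If $D$ is a team formula and $\alpha$ is a world of a $\KP$-model, then
$\alpha\Vdash D$ iff $\tm(\alpha)\models D$.
\end{lemma}

\begin{proof}
By induction on $D$. For $D=\neg A$, both sides say that all codes in
$\tm(\alpha)$ falsify $A$. The cases of $\land$ and $\lor$ are immediate.
For $\imp$, note that by~\ref{K1} the teams of the worlds above $\alpha$ are
exactly the teams contained in $\tm(\alpha)$.\qed
\end{proof}

The next two lemmas say that team formulas can detect missing codes and
can forbid tuples of codes.

\begin{lemma}\label{lem:miss}
Let $e_1,\dots,e_k$ be distinct code variables and let $\theta$ be a
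formula in the code variables. Put
\[
M_0=\neg\theta,\qquad
M_i=(\neg e_i\imp M_{i-1})\lor(\neg\neg e_i\imp M_{i-1}).
\]
Then $X\not\models M_k$ iff every valuation of $e_1,\dots,e_k$ extends to
a code in $X$ that satisfies $\theta$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Split $X$ into $X_0$ and $X_1$ according to the
value of $e_k$. By~\ref{K4}, $X\not\models M_k$ iff both parts are nonempty
and neither satisfies $M_{k-1}$. Now apply the induction hypothesis.\qed
\end{proof}

We obtain three team formulas with $O(n)$ distinct subformulas each:
\[
\begin{array}{lcl}
X\models\Gap&\text{ iff }&X\neq U;\\
X\models\Gap_2&\text{ iff }&\text{some code with track $2$ is not in $X$};\\
X\models\Prt&\text{ iff }&\text{for some $t$, $a$, neither $(t,a,0)$ nor $(t,a,1)$ is in $X$}.
\end{array}
\]

\begin{lemma}\label{lem:forbid}
Let $\theta_1,\dots,\theta_k$ be pairwise contradictory formulas in the
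code variables. Let $\varphi$ be built by $\land$ and $\lor$ from literals
over $k$ disjoint copies of the code variables. Obtain $\hat\varphi$ by
replacing the $j$-th copy of each literal $l$ by
$\neg(\theta_j\land\neg l)$. Then
\[
X\models\hat\varphi\imp\neg\theta_1\lor\dots\lor\neg\theta_k
\]
iff there are no $u_1,\dots,u_k\in X$ such that each $u_j$ satisfies
$\theta_j$ and $(u_1,\dots,u_k)$ satisfies $\varphi$.
\end{lemma}

\begin{proof}
We have $Y\models\neg(\theta_j\land\neg l)$ iff all the codes in $Y$ that
satisfy $\theta_j$ satisfy $l$. If such $u_1,\dots,u_k$ exist, then $u_j$
is the only code in $Y=\{u_1,\dots,u_k\}$ that satisfies $\theta_j$. Hence
$Y$ satisfies $\hat\varphi$ and none of the $\neg\theta_j$. Conversely, let
$Y\subseteq X$ satisfy $\hat\varphi$ and none of the $\neg\theta_j$. Choose
$u_j\in Y$ satisfying $\theta_j$. Every literal of $\varphi$ whose
replacement holds in $Y$ is true of $(u_1,\dots,u_k)$, and hence so is
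$\varphi$.\qed
\end{proof}

For instance, by forbidding the pairs $(t,a,0)$, $(t,a,1)$, with $\theta_1$
and $\theta_2$ fixing the bit, we get a team formula $\Fun$ of size $O(n)$
such that
\begin{equation}\label{eq:tuple}
X\models\Fun\text{ and }X\not\models\Prt
\quad\text{iff}\quad X=X(\bar w)\text{ for some }\bar w.
\end{equation}
A team formula $D$ \emph{defines} a condition on $\bar w$ if
$X(\bar w)\models D$ holds exactly when $\bar w$ meets the condition.

\begin{lemma}\label{lem:tests}
Let $s\neq t$ be tracks. The conditions $w_s=w_t$, $w_t=0$ and
$w_t<\sqrt N$ are defined by team formulas of size $O(n)$. The conditions
$w_t=j$, for $j<n$, and $w_t=w_s+1\bmod N$ are defined by team formulas of
size $n^{O(1)}$. All of them can be computed in time polynomial in $n$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:forbid}. For $w_s=w_t$, forbid two codes on the
tracks $s$ and $t$ with equal positions and different bits. For $w_t=0$,
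forbid the codes $(t,a,1)$. For $w_t<\sqrt N$, forbid those among them with
$a\geq2^{n-1}$. For $w_t=j$, forbid the codes $(t,a,b)$ with $b\neq j(a)$;
here $j$ has at most $n$ nonzero digits. Finally, $w'=w+1\bmod N$ iff
$w'(0)\neq w(0)$ and, for all $a<2^n-1$,
\[
w'(a+1)\neq w(a+1)\quad\text{iff}\quad w(a)=1\text{ and }w'(a)=0.
\]
The first requirement forbids certain pairs of codes at position $0$. The
second forbids certain quadruples of codes, on the tracks $s,t$ and at the
positions $a,a+1$. We treat even and odd $a$ separately, so that track and
parity provide the formulas $\theta_j$. The successor relation on
positions has a classical formula of size polynomial in $n$. Take the
conjunction of the three resulting formulas.\qed
\end{proof}

\subsection{Clauses}

The conditions of Lemma~\ref{lem:tests} are called \emph{tests}. A
\emph{relation variable} is a variable $r$, other than a code variable, to
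which a nonempty set $I$ of tracks is assigned. An \emph{interpretation}
$\Ical$ maps each relation variable $r$ to a relation
$r^\Ical\subseteq[N]^I$. A full world $\alpha$ of a $\KP$-model determines
the interpretation $\Ical_\alpha$ whose relations are
\[
r^{\alpha}=\{\bar w_I\mid\alpha[X_I(\bar w)]\Vdash r\}.
\]
If $\alpha\leq\beta$ are both full, then $\alpha[X]\leq\beta[X]$
by~\ref{K2}, and so
\begin{equation}\label{eq:grow}
r^\alpha\subseteq r^\beta .
\end{equation}

A \emph{clause} $c$ has the form
$E_1\land\dots\land E_j\rightarrow E'_1\lor\dots\lor E'_k$, with $j,k\geq0$,
where each component is a test or an expression $r(\bar w_I)$. An
interpretation \emph{satisfies} $c$ if $c$ is classically true for all
$\bar w$. It \emph{escapes} $c$ if for all $w_0,w_1,w_3$ there is $w_2$ such
that $c$ is false for $\bar w$.

The translation $\tr{E}$ of a test is the team formula that defines it. The
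translation of $r(\bar w_I)$ is $\tr{r}=\neg\theta_I\imp r$, where
$\theta_I$ says that the track is not in $I$. We set
\begin{align*}
\tr{c}&\;=\;\Fun\land\tr{E_1}\land\dots\land\tr{E_j}\;\imp\;
\Prt\lor\tr{E'_1}\lor\dots\lor\tr{E'_k},\\
\tr{c}^\exists&\;=\;\tr{c}\;\imp\;\Prt\lor\Gap_2 .
\end{align*}

\begin{lemma}\label{lem:read}
Let $\alpha$ be a full world of a $\KP$-model.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha\Vdash\tr{c}$, then $\Ical_\alpha$ satisfies $c$.
\item If $\alpha\Vdash\tr{c}^\exists$ and the antecedent of $c$ contains
only tests, then $\Ical_\alpha$ escapes $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every component $E$ we have
\begin{equation}\label{eq:read}
\alpha[X(\bar w)]\Vdash\tr{E}\quad\text{iff}\quad
E\text{ is true for $\bar w$ under }\Ical_\alpha .
\end{equation}
For tests this follows from Lemma~\ref{lem:team}, and for relation
variables from \ref{K4} and~\ref{K3}. By~\eqref{eq:tuple}, the world
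$\alpha[X(\bar w)]$ forces $\Fun$ and not $\Prt$. This proves~(i).

For~(ii), fix $w_0,w_1,w_3$. Let $Y$ consist of $X_{\{0,1,3\}}(\bar w)$ and
all the codes with track~$2$. The world $\alpha[Y]$ forces neither $\Prt$ nor
$\Gap_2$, hence it does not force $\tr{c}$. So some $\beta\geq\alpha[Y]$
forces the antecedent of $\tr{c}$ and not its consequent.
By~\eqref{eq:tuple} and $\tm(\beta)\subseteq Y$, we have
$\tm(\beta)=X(\bar w)$ for a suitable $w_2$. The world $\alpha[X(\bar w)]$
forces the same team formulas as $\beta$. It lies below $\beta$
by~\ref{K2}, so it forces no $\tr{E'_i}$. By~\eqref{eq:read}, $c$ is false
for $\bar w$.\qed
\end{proof}

Conversely, let $\Ical$ be an interpretation. In the standard model
$\Mcal_\Ical$, a relation variable $r$ is forced at $X$ iff $X$ is a
singleton or $X\subseteq X_I(\bar w)$ for some $\bar w_I\in r^\Ical$. The
remaining non-code variables are forced everywhere.

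\begin{lemma}\label{lem:write}
In the model $\Mcal_\Ical$:
\begin{enumerate}[label=(\roman*)]
\item $X_I(\bar w)\Vdash r$ iff $\bar w_I\in r^\Ical$;
\item if $\Ical$ satisfies $c$, then $U\Vdash\tr{c}$;
\item if $\Ical$ escapes $c$, then $U\Vdash\tr{c}^\exists$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $I$ the teams $X_I(\bar w)$ all have the same cardinality, which
exceeds~$1$. This gives~(i), that is, $\Ical_U=\Ical$. By \eqref{eq:tuple}
and~\eqref{eq:read}, $X\Vdash\tr{c}$ iff $c$ is true for all $\bar w$ with
$X(\bar w)\subseteq X$. This gives~(ii). For~(iii), let $X$ force neither
$\Prt$ nor $\Gap_2$. Then there are $w_0,w_1,w_3$ such that
$X(\bar w)\subseteq X$ for every $w_2$. One of these tuples falsifies $c$, so
$X\nVdash\tr{c}$.\qed
\end{proof}

\section{Hardness}\label{sec:hard}

A \emph{domino system} consists of a finite set $D$ of tiles and two
relations $R_h,R_v\subseteq D^2$. A \emph{tiling} for a word
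$d_0\dots d_{n-1}\in D^n$ is a map $\tau\colon[N]^2\to D$, where
$N=\exp_2(n)$, such that $\tau(j,0)=d_j$ for $j<n$ and, for all $x,y$,
\[
(\tau(x,y),\tau(x+1,y))\in R_h,\qquad(\tau(x,y),\tau(x,y+1))\in R_v ,
\]
with addition modulo $N$. There is a fixed domino system for which it is
\NE-complete to decide whether a given word has a tiling;
see~\cite[Thm.~6.1.2]{BGG} and~\cite{Kaz}.

\begin{theorem}\label{th:complete}
$\KP$ is \coNE-complete. Every logic $L$ with
$\KP\subseteq L\subseteq\ML$, and so every intermediate logic that contains
$\KP$ and has the disjunction property, is \coNE-hard.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{th:upper}(ii). For hardness, let
$d_0\dots d_{n-1}$ be a word, with $n\geq 2$, and write $\bar w$ as $(x,y,x',y')$.
For each tile $d$ take relation variables $r_d$, with tracks $\{0,1\}$, and
$r'_d$, with tracks $\{2,3\}$. Consider the clauses
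\begin{align*}
&\rightarrow\textstyle\bigvee_{d\in D}r_d(x,y)\\
x=j\land y=0&\rightarrow r_{d_j}(x,y)&&(j<n)\\
x'=x\land y'=y\land r_d(x,y)&\rightarrow r'_d(x',y')&&(d\in D)\\
x'=x+1\land y'=y\land r_d(x,y)\land r'_e(x',y')&\rightarrow&&((d,e)\notin R_h)\\
x'=x\land y'=y+1\land r_d(x,y)\land r'_e(x',y')&\rightarrow&&((d,e)\notin R_v)
\end{align*}
where an empty consequent is false. A tiling $\tau$ yields an
interpretation that satisfies them, namely $r_d=r'_d=\tau^{-1}(d)$.
Conversely, given such an interpretation, choose for each $(x,y)$ a tile $d$
with $r_d(x,y)$, taking $d_j$ at $(j,0)$. The last three groups of clauses
show that this is a tiling.

Let $G=\bigwedge_c\tr{c}\imp\Gap$, where $c$ ranges over these clauses. If a
tiling exists, then by Lemma~\ref{lem:write} some standard model is a
countermodel for $G$, so $G\notin\ML$. If $G\notin\KP$, then by
Theorem~\ref{th:upper}(i) some world $\alpha$ of a $\KP$-model forces every
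$\tr{c}$ and not $\Gap$. This world is full, so a tiling exists by
Lemma~\ref{lem:read}. Hence $G\in L$ iff there is no tiling. With shared
subformulas, $G$ can be built in time polynomial in $n$. By
Lemma~\ref{lem:share}, the formula $G^\circ$ gives the required
reduction.\qed
\end{proof}

\begin{corollary}\label{cor:noexp}
No logic between $\KP$ and $\ML$ belongs to \textsc{ExpTime}. In particular,
none belongs to \textsc{PSpace} or reduces to $\IPL$ in polynomial time.
\end{corollary}

\begin{proof}
Such a logic is \textsc{2ExpTime}-hard, and
$\textsc{ExpTime}\neq\textsc{2ExpTime}$ by the time hierarchy theorem.\qed
\end{proof}

This limits the form that a calculus for $\KP$ can take. Suppose that the
sequents are pairs of sets of subformulas of the goal, that the rules have
polynomially many premises, and that rule instances can be recognized in
exponential time. Then saturation runs in exponential time. So no such
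calculus captures either provability or unprovability in $\KP$.

The bound on countermodels in Theorem~\ref{th:upper}(i) is tight as well. The
formula $\Gap^\circ$ has size $O(n)$ and is not in $\KP$. The root $\rho$ of
any $\KP$-countermodel for it is full, so the model contains the $N^8-1$
distinct worlds $\rho[X]$.

\section{Length of proofs}\label{sec:length}

In this section we show that Theorem~\ref{th:upper}(iii) is tight.

\begin{theorem}\label{th:length}
There are formulas $G_n^\circ\in\KP$ of size $O(n)$ such that, for all large
$n$, every proof of $G_n^\circ$ has at least $\exp_3(n-4)$ lines.
\end{theorem}

A \emph{graph} is a symmetric irreflexive relation $E$ on $[N]$. We call it
\emph{colourable} if it has a proper colouring with the colours
$1,\dots,\sqrt N-1$. A graph and its complement cannot both be colourable,
since the two colourings together would map $[N]$ injectively into a set of
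size $(\sqrt N-1)^2$. We use the following result of Hrube\v s and
Pudl\'ak~\cite[Thm.~10]{HruPud}, in the form stated in~\cite[Sec.~2]{Jer23}.

\begin{theorem}[\cite{HruPud}]\label{th:hp}
Let a monotone Boolean circuit have one input for each unordered pair of
elements of $[N]$. If it outputs $0$ on the colourable graphs and $1$ on the
graphs whose complement is colourable, then it has size
$2^{\Omega(N^{1/8})}$.
\end{theorem}

\subsection{The hard formulas}

Write $x,y,z$ for $w_0,w_1,w_2$. We use the relation variables $p$ and $q$ with
tracks $\{0,1\}$, $r$ with tracks $\{0,2\}$, and $r'$ with tracks $\{1,2\}$.
The first two stand for edges and non-edges. The expression $r(x,z)$ means that
$x$ does \emph{not} have the colour $z$, and $r'$ is a copy of $r$. For
$g\in\{p,q\}$ put
\begin{align*}
\Col_g\;=\;&\tr{z<\sqrt N\rightarrow z=0\lor r(x,z)}^\exists\\
&\land\;\tr{x=y\land r'(y,z)\rightarrow r(x,z)}\\
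&\land\;\tr{g(x,y)\rightarrow x=y\lor r(x,z)\lor r'(y,z)} .
\end{align*}
Let $H$ be the translation of the clause $\rightarrow p(x,y)\lor q(x,y)$. Thus
\[
H=\Fun\imp\Prt\lor\tr{p}\lor\tr{q},
\]
and we define
\[
A_g=\Col_g\imp\Gap,\qquad\qquad G_n=H\imp A_p\lor A_q .
\]
The formula $G_n$ has $O(n)$ distinct subformulas, so $|G_n^\circ|=O(n)$.

\begin{lemma}\label{lem:valid}
$G_n\in\KP$.
\end{lemma}

\begin{proof}
Otherwise, by Theorem~\ref{th:upper}(i), some world $\alpha$ of a $\KP$-model
forces $H$ and neither $A_p$ nor $A_q$. For $g\in\{p,q\}$ there is a full world
$\beta_g\geq\alpha$ that forces $\Col_g$; hence $\alpha$ is full too. We apply
Lemma~\ref{lem:read} at $\beta_g$. The first conjunct of $\Col_g$ gives each
$x$ a colour $f_g(x)\in\{1,\dots,\sqrt N-1\}$ with
$(x,f_g(x))\notin r^{\beta_g}$. By the second, $(x,f_g(x))\notin(r')^{\beta_g}$.
By the third, $f_g(x)\neq f_g(y)$ whenever $x\neq y$ and $(x,y)\in g^{\beta_g}$.
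Since $\alpha\Vdash H$, each pair $(x,y)$ belongs to $p^\alpha$ or to $q^\alpha$,
and so by~\eqref{eq:grow} to $p^{\beta_p}$ or to $q^{\beta_q}$. Therefore
$x\mapsto(f_p(x),f_q(x))$ is injective, which is impossible.\qed
\end{proof}

\subsection{From proofs to monotone circuits}

Fix a proof $\Pi$ of $G_n$ with $\ell$ lines. For each axiom in $\Pi$, fix a
scheme and a substitution that produce it. Let $S$ consist of $\Sf(G_n)$, the
lines of $\Pi$ and, for each axiom, the images of the subformulas of its scheme
under its substitution. Then $\#S=O(\ell+n)$, however long the lines are. The
set $S$ need not be closed under subformulas.

A \emph{fact} is a pair $(X,D)$, where $X$ is a team and $D\in S$. It
\emph{holds} in a standard model if $X\Vdash D$. For a set $\Gamma$ of facts,
$\Cl(\Gamma)$ is the least set of facts that contains $\Gamma$ and is closed
under the following rule:
\begin{itemize}
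\item[$(\ast)$] from at most two facts, infer any fact that holds in every
standard model in which they hold.
\end{itemize}
Every standard model of $\Gamma$ is thus a model of $\Cl(\Gamma)$. Write
$X_{xy}$ for the team $X_{\{0,1\}}(\bar w)$ with $w_0=x$ and $w_1=y$. To a graph
$E$ we associate the sets
\begin{align*}
\Gamma(E)&=\{(U,H)\}\cup\{(X_{xy},p)\mid(x,y)\in E\}
\cup\{(X_{xy},q)\mid(x,y)\notin E\},\\
\Gamma^+(E)&=\Gamma(E)\cup\{(X_{xy},q)\mid x,y\in[N]\}.
\end{align*}
The argument rests on the next lemma, which we prove at the end of the section.

\begin{lemma}\label{lem:key}
For every graph $E$, the set $\Cl(\Gamma(E))$ contains $(U,A_p)$ or $(U,A_q)$.
\end{lemma}

\begin{proof}[of Theorem~\ref{th:length}]
Let $h(E)=1$ if $(U,A_p)\in\Cl(\Gamma^+(E))$, and $h(E)=0$ otherwise. Let
$F\leq N^8\cdot\#S$ be the number of facts. Membership of a fact in
$\Gamma^+(E)$ is either constant or given by the presence of one edge. The
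closure is reached after $F$ rounds of applications of~$(\ast)$, and each round
is computed by a monotone circuit of size $O(F^3)$. So $h$ has a monotone
circuit of size $O(F^4)$.

Suppose that $f$ is a colouring of $E$. Interpret $p$ as $E$, $q$ as $[N]^2$,
and both $r$ and $r'$ as $\{(x,z)\mid z\neq f(x)\}$. By Lemma~\ref{lem:write},
the resulting standard model is a model of $\Gamma^+(E)$ in which
$U\Vdash\Col_p$, and hence $U\nVdash A_p$. Therefore $h(E)=0$.

Suppose that $f$ is a colouring of the complement of $E$. Interpret $p$ as
$[N]^2$, $q$ as $[N]^2\setminus E$, and $r,r'$ as before. This gives a standard
model of $\Gamma(E)$ in which $U\nVdash A_q$. By Lemma~\ref{lem:key},
$(U,A_p)\in\Cl(\Gamma(E))\subseteq\Cl(\Gamma^+(E))$, so $h(E)=1$.

Theorem~\ref{th:hp} yields $F=2^{\Omega(N^{1/8})}$, and hence
$\ell=2^{\Omega(N^{1/8})}$. By Lemmas \ref{lem:share} and~\ref{lem:valid}, we
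have $G_n^\circ\in\KP$ and the same bound holds for its proofs. Since
$N^{1/8}=\exp_2(n-3)$, the bound exceeds $\exp_3(n-4)$ for large $n$.\qed
\end{proof}

The choice of the Hilbert calculus is immaterial. A proof from any finite set
of schemes belonging to $\KP$ becomes a proof in our sense with a linear
increase in the number of lines. The same is true if extension axioms
$u\leftrightarrow D$ are allowed, since one can substitute $D$ for $u$. Thus the
triply exponential bound also holds for extended Frege proofs. It further shows
that the size of $\Ax(G)$ is essentially optimal.

\begin{corollary}\label{cor:inst}
If $\Delta$ is a conjunction of instances of~\eqref{kp} and
$\Delta\imp G_n^\circ\in\IPL$, then $\#\Sf(\Delta)=\Omega(\exp_2(n-3))$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ipl}, $G_n^\circ$ has a proof with $2^{O(\#\Sf(\Delta)+n)}$
lines, while $2^{\Omega(N^{1/8})}$ lines are necessary.\qed
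\end{proof}

It remains to prove Lemma~\ref{lem:key}. We use a version of Kleene's
slash~\cite{Kle} that is indexed by teams.

\begin{proof}[of Lemma~\ref{lem:key}]
Let $\Ccal=\Cl(\Gamma(E))$. Let $\Mcal$ be the standard model obtained by
interpreting every relation variable as the full relation. It is a model of
$\Gamma(E)$, and hence of $\Ccal$.

For a team $X$ and an arbitrary formula $D$ we define $X\mid D$ (``$X$ slashes
$D$'') by induction on $D$. It holds iff $(X,D)\in\Ccal$ and one of the
following applies:
\begin{itemize}
\item $D$ is a variable;
\item $D=A\land B$, and $X\mid A$ and $X\mid B$;
\item $D=A\lor B$, and $X\mid A$ or $X\mid B$;
\item $D=A\imp B$, and every team $Y\subseteq X$ that slashes $A$ slashes $B$.
\end{itemize}
In particular, no team slashes $\bot$, and $X\mid D$ implies $X\Vdash D$ in
$\Mcal$. By~$(\ast)$, a disjunction in $S$ is slashed as soon as one of its
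disjuncts is.

All standard models agree at the singletons. So the set
$U_{\neg A}=\{u\in U\mid\{u\}\nVdash A\}$ does not depend on the standard model,
and in each of them $X\Vdash\neg A$ iff $X\subseteq U_{\neg A}$. We prove six
properties.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} \emph{If $X\mid D$ and $Y\subseteq X$ is a team, then $Y\mid D$.}

This follows by induction on $D$, since $(\ast)$ infers $(Y,D)$ from $(X,D)$.

\item\label{P2} \emph{If $\neg A\in S$, then $X\mid\neg A$ iff
$X\subseteq U_{\neg A}$.}

From left to right, use $\Mcal$. Conversely, let $X\subseteq U_{\neg A}$. Then
$(X,\neg A)$ holds in all standard models, so it belongs to $\Ccal$. No
$Y\subseteq X$ slashes $A$, since it would force both $A$ and $\neg A$ in $\Mcal$.

\item\label{P3} \emph{Let $\neg A$ and $\neg A\imp B$ belong to $S$, and put
$Z=X\cap U_{\neg A}$. If $Z=\emptyset$ or $Z\mid B$, then $X\mid\neg A\imp B$.}

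The rule $(\ast)$ infers $(X,\neg A\imp B)$ from no premise in the first case,
and from $(Z,B)$ in the second. By~\ref{P2}, a team $Y\subseteq X$ that slashes
$\neg A$ is contained in $Z$. So it slashes $B$ by~\ref{P1}.

\item\label{P4} \emph{If $D$ is a team formula in $\Sf(G_n)$, then $X\mid D$ iff
$X\models D$.}

From left to right, use $\Mcal$. For the converse we argue by induction on $D$,
the base case being~\ref{P2}. If $X\models D$, then $(X,D)$ holds in all standard
models and so belongs to $\Ccal$. The remaining condition follows from the
induction hypothesis.

\item\label{P5} \emph{$U$ slashes every line of $\Pi$.}

Modus ponens preserves this property by the definition of the slash. Write an
axiom as $R_0$, where $R_{i-1}=D_i\imp R_i$ for $1\leq i\leq j$ and $j$ is as
large as its scheme permits. All the $D_i$ and $R_i$ are in $S$. The axiom is
valid in standard models, so $(Y,R_0)\in\Ccal$ for every team $Y$. If $Y$ slashes
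$D_1,\dots,D_i$, then $i$ applications of~$(\ast)$ give $(Y,R_i)\in\Ccal$.

We show by downward induction on $i$ that every such $Y$ slashes $R_i$; the case
$i=0$ is the claim. The induction step follows from~\ref{P1}. Let $i=j$. For the
intuitionistic schemes, $Y\mid R_j$ follows directly from $(Y,R_j)\in\Ccal$ and
the definition of the slash. For instance, if $Y$ slashes $A\imp C$, $B\imp C$
and $A\lor B$, then it slashes $A$ or $B$, and hence $C$.

For~\eqref{kp}, let $Y\mid\neg A\imp B\lor C$ and $Z=Y\cap U_{\neg A}$. If
$Z\neq\emptyset$, then $Z\mid\neg A$ by~\ref{P2}, so $Z\mid B\lor C$, and $Z$
slashes $B$ or $C$. Whether or not $Z$ is empty, \ref{P3} shows that $Y$ slashes
$\neg A\imp B$ or $\neg A\imp C$, and hence their disjunction.

\item\label{P6} \emph{$U\mid H$.}

We have $(U,H)\in\Gamma(E)$. Let $Y\mid\Fun$, so that $Y\models\Fun$. If
$Y\models\Prt$, then $Y\mid\Prt$ by~\ref{P4}. Otherwise $Y=X(\bar w)$
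by~\eqref{eq:tuple}. Its codes with track $0$ or $1$ form a team $X_{xy}$, which
slashes $p$ or $q$ by the definition of $\Gamma(E)$. By~\ref{P3}, $Y$ slashes
$\tr{p}$ or $\tr{q}$. In all cases $Y$ slashes the consequent of $H$.
\end{enumerate}

By \ref{P5} and~\ref{P6}, $U$ slashes both $H\imp A_p\lor A_q$ and $H$. Hence it
slashes $A_p$ or $A_q$, and the corresponding fact belongs to $\Ccal$.\qed
\end{proof}

\section{Related and future work}

We have shown that $\KP$ is \coNE-complete, that its refutations have doubly
exponential size, and that its proofs may need triply exponential length.

The idea of building a countermodel from the final worlds downwards by join
rules, and of pairing it with a proof of the goal when no refutation exists, is
taken from Fiorentini and Ferrari~\cite{FioFer18}. The finite model property of
$\KP$, which we obtained again in Theorem~\ref{th:upper}, is due to
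Gabbay~\cite{Gab}. Formulas that force exponentially many final worlds, as in
Lemma~\ref{lem:miss}, are a familiar device~\cite[Ch.~18]{ChaZak}, and we claim
no novelty for the lower bound on countermodels at the end of
Sec.~\ref{sec:hard}. Large countermodels do not by themselves imply
computational hardness. The procedure of~\cite{FioFer22} treats an intermediate
logic by collecting instances of its axioms until the goal follows in $\IPL$.
For $\KP$, Theorem~\ref{th:dual} gives a set of instances that always suffices,
and Corollary~\ref{cor:inst} shows that any such procedure must sometimes produce
instances of doubly exponential total size.

The relation $X\models D$ is the support relation of inquisitive logic, whose
connection with $\KP$ and $\ML$ is well known~\cite{CiaRoe,Mak,Mig}. The use of
teams to encode data is common in complexity results for inquisitive and team
logics; see, for instance,~\cite{GriCia,HKVV,Lueck}. Our relation variables add
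a value, chosen freely by the model, at each of doubly exponentially many teams.
Medvedev's logic has recently been proved undecidable by reductions from periodic
tiling~\cite{AlmKnu,Paw}. Those reductions cannot work for the decidable logic
$\KP$; ours covers the whole interval between the two logics.

Exponential lower bounds for intuitionistic proofs were discovered by
Hrube\v s~\cite{Hru}. Je\v r\'abek~\cite{Jer09} extended them to all logics of
unbounded branching, among them $\KP$. The plan of Sec.~\ref{sec:length}, namely
to compute a closure by a monotone circuit and to establish a disjunction property
by a slash, follows that line of work and the efficient slash arguments
of~\cite{FFF}. The use of the colouring principle follows~\cite{Jer23}. The new
ingredients are the compression of the principle into a formula of doubly
logarithmic size, and the closure indexed by teams. The latter handles arbitrary
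instances of~\eqref{kp} at a cost polynomial in the size of the graph.

Some questions remain. Theorem~\ref{th:length} concerns $\KP$ alone, and we do
not know whether it extends to every finitely axiomatizable logic between $\KP$
and $\ML$. It also does not cover proofs that use the substitution rule. Finally,
it would be useful to identify fragments of $\KP$ for which the sequents of $\FRK$
have a representation small enough for practical proof-search.

\end{document}
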